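\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title{Concentration inequalities of higher order\\ with optimal dependence on the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
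Adamczak and Wolff bounded the moments and tails of $f(X)$, for $f$ of class $\mathcal C^D$ and $X$ satisfying Sobolev inequalities of Gaussian type, by partition norms of the derivatives of $f$, up to an unspecified constant $C_D$. We determine the dependence on the order. Under the log-Sobolev inequality, a partition of the indices of the $d$-th derivative into $m$ blocks enters the $p$-th moment with the coefficient
\[
(CL)^d(p/m)^{m/2},
\]
where $L^2$ is the log-Sobolev constant and $C$ is absolute. The sum over partitions is replaced by a maximum, and every coefficient is optimal up to the value of $C$. Under the original Sobolev hypothesis we get $C_D=C^D$ for functions with bounded $D$-th derivative.

For polynomials no functional inequality is needed. It is enough that Lipschitz functions of $X$, or of a Gaussian perturbation of $X$, have sub-Gaussian concentration.

We also show that under the Poincar\'e inequality the coefficient $p^{(d+m)/2}$ of Adamczak and Wolff can be lowered to $p^m(\log p)^{(d-m)/2}$. The power of $p$ is optimal.
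\end{abstract}

\section{Introduction}

A Lipschitz function of a standard Gaussian vector has sub-Gaussian fluctuations, whatever the dimension. For a polynomial the tail passes through several regimes. Lata{\l}a \cite{La} described all of them for Gaussian chaoses of order $d$, by means of norms indexed by the partitions of $\{1,\ldots,d\}$. Adamczak and Wolff \cite{AW} carried his upper bound over to smooth functions of random vectors satisfying Sobolev inequalities, and to polynomials in independent sub-Gaussian variables.

Their theorem has since been adapted to modified log-Sobolev inequalities \cite{ABW,APS}, to the Ising model \cite{AKPS} and to heavier tails \cite{GSS}. Estimates involving only operator and Hilbert--Schmidt norms appear in \cite{BGS,GS}. The theory of chaoses has also advanced. Aden-Ali \cite{AA} gave an elementary proof of Lata{\l}a's bound, Meller \cite{Me} extended it to variables with regular moments, and Zhao \cite{Zh} reduced Banach space valued chaoses to scalar ones. The scalar estimates of \cite{La,AA,Me} are proved by induction on the order, with a loss at each step that itself grows with the order, and their constants are left unspecified. Explicit dependence on the degree is available from hypercontractivity, which sees only the Hilbert--Schmidt norm, and from \cite{SS}, which concerns independent variables and different parameters. As far as we know, the correct dependence on the order in the theorem of \cite{AW} has not been found before.

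To state the results, let $P_d$ be the set of partitions of $[d]=\{1,\ldots,d\}$. For a real $d$-indexed matrix $A=(a_{\mathbf i})_{\mathbf i\in[n]^d}$ and $\J=\{J_1,\ldots,J_m\}\in P_d$ put
\[
\|A\|_\J=\sup\Big\{\sum_{\mathbf i\in[n]^d}a_{\mathbf i}\prod_{l=1}^m x^{(l)}_{\mathbf i_{J_l}}\colon x^{(l)}\in\R^{[n]^{J_l}},\ \|x^{(l)}\|_2\le1\Big\},
\]
where $\mathbf i_J=(i_k)_{k\in J}$. We write $\D^df$ for the $d$-th derivative of $f$. We will use three conditions on a random vector $X$ in $\R^n$:
\begin{align}
\Ent g^2(X)&\le 2L^2\,\E|\nabla g(X)|^2&&\text{for smooth bounded }g,\label{LS}\\
\|g(X)-\E g(X)\|_p&\le L\sqrt p\,\big\||\nabla g(X)|\big\|_p&&\text{for smooth bounded $g$ and }p\ge2,\label{Sob}\\
\|g(X)-\E g(X)\|_p&\le L\sqrt p&&\text{for 1-Lipschitz $g$ and }p\ge2.\label{Conc}
\end{align}
Here $\Ent Y=\E Y\log Y-\E Y\log\E Y$. The log-Sobolev inequality \eqref{LS} implies \eqref{Sob}, see \cite{AS}, and \eqref{Sob} implies the concentration property \eqref{Conc}. The result we improve is the following.

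\begin{theorem}[{\cite[Theorem 1.2]{AW}}]\label{thm:AW}
If $X$ satisfies \eqref{Sob}, $f\in\mathcal C^D(\R^n)$, $p\ge2$ and $\D^Df(X)\in L^p$, then
\[
\|f(X)-\E f(X)\|_p\le C_D\Big(\sum_{d=1}^{D-1}L^d\sum_{\J\in P_d}p^{\frac{\#\J}2}\|\E\D^df(X)\|_\J
+L^D\sum_{\J\in P_D}p^{\frac{\#\J}2}\big\|\|\D^Df(X)\|_\J\big\|_p\Big).
\]
\end{theorem}

Our estimates are expressed by the norms
\[
M_p(A)=\max_{\J\in P_d}\Big(\frac p{\#\J}\Big)^{\#\J/2}\|A\|_\J .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $f\in\mathcal C^D(\R^n)$ and assume one of the following:
\begin{itemize}
\item[(a)] $X$ satisfies \eqref{LS}, and $\theta=1$;
\item[(b)] $X$ satisfies \eqref{Sob}, and $\theta=5D$;
\item[(c)] $X$ satisfies \eqref{Conc}, $f$ is a polynomial of degree at most $D$, and $\theta=1$.
\end{itemize}
Then for every $p\ge2$ such that $\D^Df(X)\in L^{\theta p}$,
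\begin{equation}\label{main}
\|f(X)-\E f(X)\|_p\le\sum_{d=1}^{D-1}(CL)^dM_p\big(\E\D^df(X)\big)+(CL)^D\big\|M_{\theta p}(\D^Df(X))\big\|_{\theta p}.
\end{equation}
Suppose that $\D^Df$ is bounded. Put $a_{d,\J}=\|\E\D^df(X)\|_\J$ for $d<D$ and $a_{D,\J}=\sup_x\|\D^Df(x)\|_\J$. Then for $t>0$,
\begin{equation}\label{tail}
\p(|f(X)-\E f(X)|\ge t)\le2e^{-\eta_f(t)},\qquad
\eta_f(t)=\min_{1\le d\le D}\min_{\J\in P_d}(\#\J)^2\Big(\frac t{(CL)^da_{d,\J}}\Big)^{2/\#\J},
\end{equation}
except that in case (b) the terms with $d=D$ carry the factor $\#\J$ instead of $(\#\J)^2$.
\end{theorem}

We now comment on this theorem and state our other results.

\paragraph{1.} Under \eqref{LS} we obtain Theorem \ref{thm:AW} with $C_D=C^D$ and an additional factor $(\#\J)^{-\#\J/2}$. Moreover, the sum over $P_d$, which has $d^{d-o(d)}$ terms, becomes a maximum. Since $M_{5Dp}(A)\le C^D\max_\J p^{\#\J/2}\|A\|_\J$, the constant $C^D$ and the maximum persist under \eqref{Sob} when $\D^Df$ is measured in the supremum norm. No constant in \eqref{tail} depends on $D$, so the order may grow with $n$. In case (a) one can even let $D\to\infty$ in \eqref{main}, provided that $(CL)^D\sup_x\|\D^Df(x)\|_\HS\to0$.

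\paragraph{2.} None of the coefficients in cases (a) and (c) can be improved, apart from the value of $C$.

\begin{prop}\label{prop:opt}
Let $(w_\J)_{\J\in P_d}$ depend only on the sizes of the blocks of $\J$. Assume that
\[
\|f(X)\|_p\le\max_{\J\in P_d}w_\J\,p^{\#\J/2}\|\D^df\|_\J
\]
for all $n$, all $p\ge2$, all $X$ satisfying \eqref{LS} with $L=1$, and all polynomials $f$ of degree $d$ with $\E\D^kf(X)=0$ for $0\le k<d$. Then $w_\J\ge C^{-d}(\#\J)^{-\#\J/2}$ for every $\J$.
\end{prop}

\paragraph{3.} Case (c) weakens the hypothesis of Theorem \ref{thm:AW} already for fixed $D$. Indeed, \eqref{Conc} allows a disconnected support, so it does not even imply the Poincar\'e inequality. For quadratic forms this case follows from a result of Adamczak \cite{Ad}, who needs \eqref{Conc} only for convex functions. In any degree the hypothesis can be weakened in another direction.

\begin{theorem}\label{thm:poly}
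Let $G$ be a standard Gaussian vector independent of $X$. If $X+\sigma G$ satisfies \eqref{Conc} for some $\sigma\ge0$, then \eqref{main} with $\theta=1$ and \eqref{tail} hold for $X$ and all polynomials $f$ of degree at most $D$.
\end{theorem}

This covers vectors with independent sub-Gaussian coordinates, and so gives \cite[Theorem 1.4]{AW} with the constants of Theorem \ref{thm:main}. It also covers a class of dependent vectors on the discrete cube, see Section \ref{sec:poly}.

\paragraph{4.} In \cite[Theorem 3.3]{AW} the factor $\sqrt p$ in \eqref{Sob} is replaced by $p^\gamma$, $\gamma\ge1/2$. A partition of $[d]$ into $m$ blocks then receives the coefficient $p^{\gamma m}\cdot p^{(\gamma-1/2)(d-m)}$. We reduce the second factor to a power of $\log p$.

\begin{theorem}\label{thm:Poin}
Let $p\ge2$ and $r\ge3$. Assume that for all smooth bounded $g$,
\begin{equation}\label{Poin}
\|g(X)-\E g(X)\|_2\le L\big\||\nabla g(X)|\big\|_2,\qquad
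\|g(X)-\E g(X)\|_p\le Lr\big\||\nabla g(X)|\big\|_p .
\end{equation}
Then the conclusion of Theorem \ref{thm:AW} holds for this $p$ with $p^{\#\J/2}$ replaced, for each $d\le D$ and $\J\in P_d$, by
\[
r^{\#\J}(\log r)^{(d-\#\J)/2}.
\]
\end{theorem}

The Poincar\'e inequality, which is the first condition in \eqref{Poin}, implies the second one with $r=Cp$, see e.g. \cite{Mi}. The coefficient $p^{(d+m)/2}$ of \cite{AW} thus becomes $p^m(\log p)^{(d-m)/2}$. We show in Section \ref{sec:opt} that the exponent $m$ cannot be lowered for any choice of block sizes. By the recent dimension-free bound on the Poincar\'e constant \cite{BK}, the theorem applies to isotropic log-concave vectors with $L$ absolute.

\paragraph{5.} The proof of Theorem \ref{thm:main} does not use Lata{\l}a's theorem, and its induction runs over the moment rather than the order. All partitions are treated together, as the terms of an exponential $e^c$ in an algebra of tensors. We first bound Gaussian moments by a supremum over $c$. The relevant $c$ is the cumulant series of a measure that maximizes a log-Sobolev functional. We then trade a high moment in $X$ for a lower moment and a Gaussian shift.

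Several ingredients have antecedents. Replacing a supremum by a Gaussian average at an entropy cost is the PAC-Bayesian device of \cite{AA}. Extremals of log-Sobolev functionals go back to Rothaus \cite{Ro}, and the functional inequality they inherit is familiar from the study of Perelman's entropy. Passing to a well-behaved piece of a measure is in the spirit of \cite{El}, and of \cite{Wa}, where partition norms of Wick moments of sub-Gaussian pieces are estimated. Bounds of order $C^d$ for Appell polynomials in $L^2$ play a part in \cite{BK,LZ}. The logarithm in Theorem \ref{thm:Poin} arises much as in the extrapolation of nonlinear spectral gaps \cite{Na}.

\paragraph{6.} Three questions are left open. We do not know whether the logarithm in Theorem \ref{thm:Poin} is needed. (For $D=2$ it is not, as one sees by applying \eqref{Poin} to $f$, $|\nabla f|$ and the $\partial_if$.) We do not know whether one can take $\theta=1$ in case (b), nor whether case (c) extends to all functions with bounded $D$-th derivative. Note also that Proposition \ref{prop:opt} concerns the whole class \eqref{LS}; a particular measure, such as the Gaussian one, may admit smaller coefficients.

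\bigskip
Section \ref{sec:not} fixes the notation. The Gaussian estimate is proved in Section \ref{sec:Gauss}, Theorems \ref{thm:main} and \ref{thm:poly} in Section \ref{sec:main}, and Theorem \ref{thm:Poin} in Section \ref{sec:Poin}. Section \ref{sec:opt} contains the examples showing optimality. Two elementary lemmas are proved in the Appendix.

\section{Notation}\label{sec:not}

\paragraph{Multi-indexed matrices}
For real or complex matrices we put $\langle A,B\rangle=\sum_{\mathbf i}a_{\mathbf i}b_{\mathbf i}$ and $\|A\|_\HS^2=\sum_{\mathbf i}|a_{\mathbf i}|^2$. The average of $A$ over the permutations of its indices is $\Sym A$. Merging blocks of $\J$ can only increase $\|A\|_\J$. For symmetric $A$ this norm depends only on the block sizes $k_1,\ldots,k_m$, and we also denote it by $\|A\|_{k_1,\ldots,k_m}$. Allowing complex $x^{(l)}$ in its definition increases it by a factor of at most $2^m$.

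\paragraph{An algebra of tensors}
Fix $D\ge2$. Let $\A$ be the space of sequences $a=(a_0,\ldots,a_{D-1})$, where $a_k$ is a symmetric complex $k$-indexed matrix, with the product and the Hilbert norm
\[
(aa')_k=\sum_{j+l=k}\Sym(a_j\otimes a'_l),\qquad |a|^2=\sum_{k=0}^{D-1}\max(k,1)^2\|a_k\|_\HS^2 .
\]
This is the commutative algebra of polynomials in $n$ variables, taken modulo terms of degree at least $D$. Let $\cH=\{a\in\A\colon a_0=0\}$. The exponential is a polynomial bijection from $\cH$ onto $1+\cH$. We identify $\C^n$ isometrically with the elements of degree one.

\begin{lemma}\label{lem:mult}
If $|\lambda_{jl}|\le1$, then the linear map from the Hilbert tensor product $\A\otimes\A$ to $\A$ given by $a\otimes a'\mapsto\sum_{j,l}\lambda_{jl}a_ja'_l$ has norm at most $3$.
\end{lemma}

Let $R$ be a linear map from $\A$ to a finite dimensional Hilbert space. We denote its Hilbert--Schmidt norm by $\|R\|$, and we write $R\cdot a$ for the map $a'\mapsto R(aa')$. For every orthonormal system $(\ee_j)$ in $\A$,
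\begin{equation}\label{alg}
|R(a)|\le\|R\cdot a\|,\qquad \sum_j\|R\cdot\ee_j\|^2\le9\|R\|^2,\qquad\|R\cdot e^c\|\le e^{3|c|}\|R\|.
\end{equation}
The first inequality holds because $|1|=1$. The second follows from Lemma \ref{lem:mult} and implies the third. Finally, for $s>0$ we set
\[
N_s(R)=\sup_{c\in\cH}\|R\cdot e^c\|\,e^{-|c|^2/s}.
\]
This is a norm, it is nondecreasing in $s$, and $N_s(R)\ge\|R\|$.

\paragraph{Gradients}
Suppose that $g$ is locally Lipschitz and $|\nabla g|\le h$ Lebesgue almost everywhere, with $h$ continuous. By truncation and mollification, \eqref{LS}, \eqref{Sob} and \eqref{Poin} extend to $g$, with $h(X)$ in place of $|\nabla g(X)|$. In particular, under each of them $\D^Df(X)\in L^2$ implies that $f(X)$ and the derivatives of lower order are in $L^2$.

\paragraph{Constants}
The letter $C$ stands for absolute constants and $C_d$ for constants depending only on $d$. They may change from line to line. The constants $C_0,C_1,C_2$ and $K$ are absolute and fixed.

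\section{A moment estimate for exponentials of Gaussian vectors}\label{sec:Gauss}

A Gaussian vector in a complex Hilbert space is called standard if the real and imaginary parts of its coordinates are independent $\mathcal N(0,1)$ variables. Let $F$ be a holomorphic polynomial map between finite dimensional Hilbert spaces. Then $\log\|F\|$ is subharmonic on complex lines. Hence, if $\eta$ is a Gaussian vector whose law is invariant under multiplication by $e^{it}$, then for $s>0$,
\begin{equation}\label{submean}
\log\|F(c)\|\le\E\log\|F(c+\eta)\|,\qquad \|F(c)\|^s\le\E\|F(c+\eta)\|^s .
\end{equation}
For standard $\xi$, the relative entropy of $c+\sigma\xi$ with respect to $\sigma\xi$ is $|c|^2/(2\sigma^2)$. The Gibbs variational inequality gives $\log\E\|F(\sigma\xi)\|^s\ge s\,\E\log\|F(c+\sigma\xi)\|-|c|^2/(2\sigma^2)$, and so
\begin{equation}\label{PB}
\sup_c\|F(c)\|\,e^{-|c|^2/(2\sigma^2s)}\le\big(\E\|F(\sigma\xi)\|^s\big)^{1/s}.
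\end{equation}
Our main tool is a converse of \eqref{PB} for $F(c)=R\cdot e^c$, with constants independent of $n$ and $D$.

\begin{prop}\label{prop:Gauss}
Let $\xi$ be a standard Gaussian vector in $\cH$. For every linear map $R$ on $\A$ and every $s>0$,
\[
\big(\E\|R\cdot e^{\xi/18}\|^s\big)^{1/s}\le\sqrt2\,N_s(R).
\]
\end{prop}

\begin{proof}
Assume $R\ne0$. Let $\gamma$ be the law of $\xi$ on $\cH$, viewed as a real Euclidean space. The function $V(z)=\log\|R\cdot e^{z/9}\|$ is smooth, and it is Lipschitz by \eqref{alg}. We have to bound $Z=\E e^{sV(\xi/2)}$. For real functions $u$ define
\[
\cF(u)=s\int Vu^2\,d\gamma-2\int|\nabla u|^2\,d\gamma+\frac12\Ent_\gamma u^2 .
\]
The Gaussian log-Sobolev inequality $\Ent_\gamma u^2\le2\int|\nabla u|^2d\gamma$ gives
\begin{equation}\label{coercive}
\cF(u)\le s\int Vu^2\,d\gamma-\int|\nabla u|^2\,d\gamma .
\end{equation}

\emph{Step 1. An extremal measure.} Let $\varrho(z)=e^{sV(z/2)}/Z$. Then
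\[
\log Z=s\int V(z/2)\varrho(z)\,d\gamma(z)-\Ent_\gamma\varrho .
\]
Let $(Q_t)$ be the Ornstein--Uhlenbeck semigroup and $u_0=(Q_{\log2}\varrho)^{1/2}$. If $Y$ has law $\varrho\gamma$ and is independent of $\xi$, then $(Y+\sqrt3\xi)/2$ has law $u_0^2\gamma$. By \eqref{submean}, $\int Vu_0^2\,d\gamma\ge\int V(z/2)\varrho\,d\gamma$. The Fisher information $4\int|\nabla\sqrt{Q_t\varrho}|^2d\gamma$ is nonincreasing in $t$, and its integral over $(0,\infty)$ equals $\Ent_\gamma\varrho$ \cite[Chapter 5]{BGL}. Thus $4\log2\int|\nabla u_0|^2d\gamma\le\Ent_\gamma\varrho$, and
\[
\log Z\le s\int Vu_0^2\,d\gamma-2\int|\nabla u_0|^2\,d\gamma .
\]
Fix $\varepsilon>0$. Multiplying $u_0$ by a cut-off function and normalizing, we find a ball $B$ such that
\[
\lambda:=\sup\Big\{\cF(u)\colon u\in H^1_0(B),\ \int u^2d\gamma=1\Big\}\ge\log Z-\varepsilon .
\]
By \eqref{coercive} a maximizing sequence is bounded in $H_0^1(B)$. By the Rellich--Kondrachov theorem a subsequence converges weakly in $H^1_0(B)$ and strongly in $L^{2+\delta}(B)$ for some $\delta>0$. The first and third terms of $\cF$ pass to the limit, and the Dirichlet integral is lower semicontinuous. So the supremum is attained at some $u$. Let $\pi=u^2\gamma$.

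\emph{Step 2. The measure $\pi$ satisfies a Poincar\'e inequality.} Let $g$ be smooth with $\int g\,d\pi=0$. For small $t$ put $\chi_\pm=((1\pm tg)/2)^{1/2}$ on $B$. Since $\chi_+^2+\chi_-^2=1$,
\[
\cF(u\chi_+)+\cF(u\chi_-)=\cF(u)+\sum_\pm\Big(\frac12\Ent_\pi\chi_\pm^2-2\int|\nabla\chi_\pm|^2d\pi\Big).
\]
By homogeneity $\cF(w)\le\lambda\int w^2d\gamma$ for all $w\in H^1_0(B)$, so the left-hand side is at most $\lambda=\cF(u)$. Up to $O(t^3)$ we have $\Ent_\pi\chi_\pm^2=\frac{t^2}4\int g^2d\pi$ and $|\nabla\chi_\pm|^2=\frac{t^2}8|\nabla g|^2$. Letting $t\to0$ we get
\begin{equation}\label{piP}
\Var_\pi g\le2\int|\nabla g|^2d\pi .
\end{equation}

Define $c\in\cH$ by $e^c=\int e^{z/9}d\pi(z)$ and put $W(z)=e^{z/9-c}$, so that $\int Wd\pi=1$. Let $S$ be any linear map on $\A$. By \eqref{alg}, the squared norms of the real partial derivatives of $z\mapsto S\cdot W(z)$ add up to at most $\frac{2\cdot9}{81}\|S\cdot W\|^2$. Applying \eqref{piP} to each real coordinate of $S\cdot W$, we obtain $\int\|S\cdot W\|^2d\pi\le\|S\|^2+\frac49\int\|S\cdot W\|^2d\pi$. Hence
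\begin{equation}\label{W}
\int\|S\cdot W\|^2d\pi\le2\|S\|^2 .
\end{equation}
For $S=R\cdot e^c$ this and Jensen's inequality yield
\begin{equation}\label{Vpi}
\int V\,d\pi\le\log\big(\sqrt2\,\|R\cdot e^c\|\big).
\end{equation}

\emph{Step 3. The size of $c$.} Let $(\ee_j)$ be an orthonormal basis of $\cH$, and write $z=\sum_jz_j\ee_j$ with $z_j=x_j+iy_j$. The map $\Lambda$ given by $(\Lambda a)_k=ka_k$ is a derivation of $\A$. Applying it to the identity defining $c$, we find
\[
\Lambda c=\frac19\int(\Lambda z)W(z)\,d\pi(z)=\frac19\sum_j(\Lambda\ee_j)w_j,\qquad w_j=\int z_jW\,d\pi .
\]
So $9c$ is the image of $\sum_j\ee_j\otimes w_j$ under the map of Lemma \ref{lem:mult} with $\lambda_{kl}=k/(k+l)$ for $k\ge1$. Therefore $|c|^2\le\frac19\sum_j|w_j|^2$.

Since $W$ is holomorphic, $(\partial_{x_j}+i\partial_{y_j})W=0$. Gaussian integration by parts gives
\[
w_j=2\int(\partial_{x_j}u+i\partial_{y_j}u)\,uW\,d\gamma .
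\]
Apply a linear functional $S$ of norm one, and use the Cauchy--Schwarz inequality together with $\int|S(W)|^2d\pi\le2$, which follows from \eqref{W}. We get $|w_j|^2\le8\int\big((\partial_{x_j}u)^2+(\partial_{y_j}u)^2\big)d\gamma$. Consequently
\[
|c|^2\le\int|\nabla u|^2d\gamma .
\]
Together with \eqref{coercive} and \eqref{Vpi} this gives
\[
\log Z-\varepsilon\le\cF(u)\le s\log\big(\sqrt2\,\|R\cdot e^c\|\big)-|c|^2\le s\log\big(\sqrt2N_s(R)\big).
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{cor}\label{cor:Gauss}
Let $\kappa=1/450$ and let $\zeta$ be a standard Gaussian vector in $\C^n$. For $s\ge1$,
\[
\big\|N_{\kappa s}(R\cdot e^{\zeta/30})\big\|_s\le\sqrt2\,N_s(R).
\]
\end{cor}

\begin{proof}
Take $\xi$ independent of $\zeta$. By \eqref{PB} with $\sigma=1/30$, the $s$-th power of the left-hand side is at most $\E\|R\cdot e^{(\zeta+\xi)/30}\|^s$. Since $2/30^2\le1/18^2$, there is an independent $\eta$ as in \eqref{submean} such that $(\zeta+\xi)/30+\eta$ has the law of $\xi/18$. Now apply \eqref{submean} and Proposition \ref{prop:Gauss}.
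\end{proof}

\section{A concentration inequality with optimal dependence on the order}\label{sec:main}

Let $D\ge2$, let $X,f,\theta$ be as in one of the cases of Theorem \ref{thm:main}, and assume $\D^Df(X)\in L^2$. For $x\in\R^n$ define linear maps $T_x\colon\A\to\C$ and $R_x\colon\A\to\C^n$ by
\[
T_x(a)=\sum_{k=0}^{D-1}\langle\D^kf(x),a_k\rangle,\qquad R_x(a)=\big(\langle\D^Df(x),\ee_i\otimes a_{D-1}\rangle\big)_{i\le n},
\]
where $\ee_1,\ldots,\ee_n$ is the standard basis of $\C^n$. Then $T_x(1)=f(x)$ and
\begin{equation}\label{jet}
\partial_{x_i}T_x(a)=T_x(\ee_ia)+R_x(a)_i .
\end{equation}
So moving $x$ by $v$ has the same effect as multiplying $a$ by $e^v$, up to an error governed by $R_x$.

\subsection{Replacing large deviations by shifts}

We need a simple fact about the growth of polynomials.

\begin{lemma}\label{lem:growth}
Let $F\colon\C^n\to\C^n$ be a holomorphic polynomial map of degree at most $D$ and let $b>0$. If $|F(v)|\le e^{|v|^2/(2b)}$ for all $v$, then $|F(v)|\le(1+|v|^2/(bD))^D$ for all $v$.
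\end{lemma}

The next lemma is a Sobolev inequality whose main term is measured in $L^2$ instead of $L^q$. The price is a supremum over shifts.

\begin{lemma}\label{lem:shift}
There is an absolute constant $K$ such that for $a\in\A$, $q\ge2$ and $b=KL^2q$,
\[
\|T_X(a)-\E T_X(a)\|_q\le C\sqrt b\,\big(\|\Psi(X)\|_2+\|\cE(X)\|_{\theta q}\big),
\]
where $\Psi(x)=\sup_{v\in\C^n}|\nabla_vT_x(ae^v)|\,e^{-|v|^2/(2b)}$ and $\cE(x)=N_{2b}(R_x\cdot a)$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Fix $\tau>2\|\Psi(X)\|_2+\|\cE(X)\|_{\theta q}$. For $x,v\in\R^n$ let $g(x,v)$ be the real or the imaginary part of $\pm T_x(ae^v)$, and let $m_0$ be a median of $g(X,0)$. It suffices to show that $\|(g(X,0)-m_0)_+\|_q\le C\sqrt b\,\tau$.

Put $\omega(r)=e^{r^2/b}$ in case (a) and $\omega(r)=(1+r^2/(bD))^D$ in cases (b) and (c). Let $\Gamma(r)=\int_0^r\omega(t)\,dt$ for $r\in\R$. By \eqref{jet}, \eqref{alg} and Lemma \ref{lem:growth},
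\begin{equation}\label{gbounds}
|\nabla_vg(x,v)|\le\Psi(x)\,\omega(|v|),\qquad|\nabla_xg(x,v)-\nabla_vg(x,v)|\le\cE(x)\,\omega(|v|).
\end{equation}
Define
\[
\rho(x)=\max_{y\in\R^n}\Big(\Gamma^{-1}\Big(\frac{g(x,y-x)-m_0}\tau\Big)-|y-x|\Big)_+ .
\]
Since $\Gamma$ grows faster than $r^D$, for $x$ in a bounded set only a bounded set of $y$ matters. So the maximum is attained and $\rho$ is locally Lipschitz. If $\rho$ is positive and differentiable at $x$, and $y$ is a maximizer, then \eqref{gbounds} gives
\[
|\nabla\rho(x)|\le1+\frac{\cE(x)\,\omega(|y-x|)}{\tau\,\omega(\rho(x)+|y-x|)}.
\]
Thus, almost everywhere,
\begin{equation}\label{gradrho}
|\nabla\rho|\le1+\cE/\tau,\qquad\text{and in case (a)}\qquad|\nabla\rho|\le1+e^{-\rho^2/b}\cE/\tau .
\end{equation}
The function $\cE$ is continuous. In case (c) it is constant, and then $\rho$ is 2-Lipschitz.

By \eqref{gbounds}, $\rho(x)=0$ whenever $g(x,0)\le m_0$ and $\Psi(x)\le\tau$. Hence $\p(\rho(X)=0)\ge1/4$, which implies $\E\rho(X)\le2\|\rho(X)-\E\rho(X)\|_2$. Now \eqref{Sob} or \eqref{Conc} gives
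\begin{equation}\label{rhomom}
\|\rho(X)\|_k\le6L\sqrt k
\end{equation}
for $2\le k\le\theta q$ in cases (a) and (b), and for all $k\ge2$ in case (c). Taking $y=x$ shows that $g(x,0)-m_0\le\tau\Gamma(\rho(x))$. It remains to prove that
\begin{equation}\label{goal}
\|\Gamma(\rho(X))\|_q\le C\sqrt b .
\end{equation}
In the rest of the proof we omit the argument $X$.

\emph{Cases (b) and (c).} Let $j_0=\lceil2q\rceil D\le5qD/2$. By the binomial formula and \eqref{rhomom},
\[
\E\,\omega(\rho)^{2q}\le\E\Big(1+\frac{\rho^2}{bD}\Big)^{j_0}\le\sum_{j=0}^{j_0}\frac1{j!}\Big(\frac{5q}{2b}\Big)^j(72L^2j)^j\le\sum_{j\ge0}\Big(\frac{180e}K\Big)^j\le2,
\]
provided that $K\ge1000$. Since $\Gamma(\rho)\le\rho\,\omega(\rho)$ and $\|\rho\|_{2q}\le\sqrt b$, the Cauchy--Schwarz inequality gives \eqref{goal}.

\emph{Case (a).} We use a variant of the Herbst argument, cf. \cite{AS}. Let $w=1+\Gamma(\rho)/\sqrt b$. The asymptotics $\int_0^re^{t^2}dt\sim e^{r^2}/(2r)$ show that $e^{\rho^2/b}\le Cw\sqrt{1+\log w}$. By \eqref{gradrho},
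\[
b|\nabla w|^2\le C_1w^2(1+\log w)+2\cE^2/\tau^2
\]
with $C_1$ independent of $K$. Also $\E\log w\le1+2\E\rho^2/b\le3$. Both bounds survive truncation of $w$ from above, so we may assume that $w$ is bounded. For $0<t\le q$ let $h(t)=\frac1t\log\E w^t\ge0$. Then
\[
h'(t)=\frac{\Ent w^t}{t^2\,\E w^t}\ge0,\qquad\frac{\E w^t\log w}{\E w^t}=h(t)+th'(t).
\]
Moreover $\E w^{t-2}\cE^2\le\tau^2\E w^t$. This follows from $w\ge1$, combined with H\"older's inequality when $t>2$. Applying \eqref{LS} to $w^{t/2}$ we get
\[
h'\le\frac1{2Kq}\big(C_1(1+h+th')+2\big).
\]
For $K\ge C_1+2$ this yields $h'\le(1+h)/q$. Hence $1+h(q)\le e(1+\E\log w)\le4e$, which proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:ind}
There are absolute constants $L_0>0$ and $C_0$ with the following property. If $L=L_0$ and $\E\D^kf(X)=0$ for $0\le k<D$, then for all $a\in\A$ and $q\ge2$,
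\begin{equation}\label{ind}
\|T_X(a)\|_q\le C_0\sqrt q\,\big\|N_{\kappa\theta q}(R_X\cdot a)\big\|_{\theta q}.
\end{equation}
\end{prop}

\begin{proof}
Note that $\E T_X(a)=0$ for all $a$. We will choose an absolute $\varepsilon\in(0,\kappa]$, then a small $L$ satisfying $4KL^2\le\kappa\varepsilon$, and finally $C_0$. We prove \eqref{ind} for $q\le2\varepsilon^{-j}$ by induction on $j\ge1$.

Let first $2\le q\le2/\varepsilon$. Then $2b\le1$, so $N_{2b}(S)\le e^{9/4}\|S\|$ for every $S$, by \eqref{alg}. Also $\Psi(x)\le N_{2b}(T_x\cdot a)$, because $\partial_{v_i}T_x(ae^v)=(T_x\cdot ae^v)(\ee_i)$. Lemma \ref{lem:shift} gives
\begin{equation}\label{base}
\|T_X(a)\|_q\le CL\sqrt q\,\Big(\big\|\|T_X\cdot a\|\big\|_2+\big\|\|R_X\cdot a\|\big\|_{\theta q}\Big).
\end{equation}
For $q=2$ this holds with $\theta=1$ in all three cases; in case (b) use \eqref{Sob} and \eqref{jet} directly. Apply this version to $a\ee$, with $\ee$ running over an orthonormal basis of $\A$, and add the squares. By \eqref{alg},
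\[
\E\|T_X\cdot a\|^2\le CL^2\big(\E\|T_X\cdot a\|^2+\E\|R_X\cdot a\|^2\big).
\]
The left-hand side is finite. For $L$ small enough it is therefore at most $\E\|R_X\cdot a\|^2$. Inserting this in \eqref{base} gives \eqref{ind}.

Now let $q>2/\varepsilon$ and assume \eqref{ind}, for all $a$, at the exponent $s=\varepsilon q$. Note that $4b\le\kappa s$. If $|v'|\le\sqrt b$, then $|v+v'|^2/(4b)\le|v|^2/(2b)+1/2$. So Cauchy's estimate on balls of radius $\sqrt b$, followed by \eqref{PB}, gives
\[
\sqrt b\,\Psi(x)\le\sqrt e\sup_{v\in\C^n}|T_x(ae^v)|\,e^{-|v|^2/(\kappa s)}\le\sqrt e\,\big(\E|T_x(ae^{\zeta/30})|^s\big)^{1/s}.
\]
Take $\zeta$ independent of $X$. We use the induction hypothesis conditionally on $\zeta$, and then Corollary \ref{cor:Gauss} with exponent $\theta s$ conditionally on $X$. This gives
\begin{align*}
\sqrt b\,\|\Psi(X)\|_2\le\sqrt e\,\|T_X(ae^{\zeta/30})\|_s
&\le C_0\sqrt{es}\,\big\|N_{\kappa\theta s}(R_X\cdot ae^{\zeta/30})\big\|_{\theta s}\\
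&\le C_0\sqrt{2es}\,\big\|N_{\theta s}(R_X\cdot a)\big\|_{\theta s}.
\end{align*}
Both $\theta s$ and $2b$ are at most $\kappa\theta q$, and $b\le q$. By Lemma \ref{lem:shift},
\[
\|T_X(a)\|_q\le C_2\big(C_0\sqrt\varepsilon+1\big)\sqrt q\,\big\|N_{\kappa\theta q}(R_X\cdot a)\big\|_{\theta q},
\]
where $C_2$ does not depend on $\varepsilon$, $L$ or $C_0$. The induction closes if $C_2\sqrt\varepsilon\le1/2$ and $C_0\ge2C_2$.
\end{proof}

The partitions appear when the exponential is expanded.

\begin{lemma}\label{lem:part}
For $s>0$ and $x\in\R^n$ we have $\sqrt s\,N_s(R_x)\le C^DM_s(\D^Df(x))$.
\end{lemma}

\begin{proof}
Let $A=\D^Df(x)$. Consider the restriction of $R_x\cdot e^c$ to the elements of degree $j$. Its Hilbert--Schmidt norm is at most that of the $(j+1)$-indexed matrix obtained by contracting $A$ with
\[
(e^c)_{D-1-j}=\sum_{l\ge0}\frac1{l!}\sum_{\substack{k_1,\ldots,k_l\ge1\\k_1+\ldots+k_l=D-1-j}}\Sym(c_{k_1}\otimes\cdots\otimes c_{k_l}).
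\]
Treat the $j+1$ free indices as one more block and put $m=l+1$. Since $A$ is symmetric and $\|c_k\|_\HS\le|c|$,
\[
\|R_x\cdot e^c\|\le\sum_{m=1}^D\ \sum_{\substack{k_1,\ldots,k_m\ge1\\k_1+\ldots+k_m=D}}\frac{2^m|c|^{m-1}}{(m-1)!}\,\|A\|_{k_1,\ldots,k_m}.
\]
This sum has only $2^{D-1}$ terms. It remains to note that
\[
\sqrt s\,\sup_{r\ge0}\frac{r^{m-1}e^{-r^2/s}}{(m-1)!}\le C^m\Big(\frac sm\Big)^{m/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\E\D^kf(X)=0$ for $0\le k<D$. Apply Proposition \ref{prop:ind} with $a=1$, and Lemma \ref{lem:part}, to the vector $L_0X/L$ and the function $f(Lx/L_0)$. We get
\begin{equation}\label{homog}
\|f(X)\|_p\le(CL)^D\big\|M_{\theta p}(\D^Df(X))\big\|_{\theta p}.
\end{equation}
For $D=1$ this inequality is immediate from the hypothesis.

For general $f$ and $1\le d<D$, let $f_d$ be the polynomial of degree at most $d$ with $\D^df_d=\E\D^df(X)$ and $\E\D^kf_d(X)=0$ for $0\le k<d$. These conditions determine its coefficients successively, starting from the top degree; it is an Appell polynomial of $X$. Put $f_D=f-\E f(X)-\sum_{d<D}f_d$. Then $\D^Df_D=\D^Df$ and $\E\D^kf_D(X)=0$ for $k<D$. Apply \eqref{homog} to $f_D$, and apply its case (c), with $d$ in place of $D$, to each $f_d$ with $d<D$. Summing gives \eqref{main}.

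To prove \eqref{tail}, let $\ell\ge1/2$ and $p_d=2+\ell/d$. By Markov's inequality, outside an event of probability $\sum_de^{-dp_d}\le e^{-\ell}$ we have $|f_d(X)|\le e^d\|f_d(X)\|_{p_d}$ for all $d\le D$. For $m\le d\le D$,
\[
\Big(\frac{p_d}m\Big)^{m/2}\le C^d\max\Big(1,\Big(\frac\ell{m^2}\Big)^{m/2}\Big),\qquad
\Big(\frac{5Dp_D}m\Big)^{m/2}\le C^D\max\Big(1,\Big(\frac\ell m\Big)^{m/2}\Big).
\]
Since $a_{d,\J}\le\sqrt{2\ell}\,a_{d,\{[d]\}}$, the terms equal to $1$ are absorbed by the one-block partition. Thus, for $C$ large enough,
\[
e^d\|f_d(X)\|_{p_d}\le3^{-d}\max_{\J\in P_d}(CL)^d\Big(\frac\ell{(\#\J)^2}\Big)^{\#\J/2}a_{d,\J},
\]
with $\#\J$ in place of $(\#\J)^2$ when $d=D$ in case (b). If $\ell\le\eta_f(t)$, the right-hand side is at most $3^{-d}t$. This proves \eqref{tail} when $\eta_f(t)\ge1/2$. Otherwise \eqref{tail} is trivial.
\end{proof}

\subsection{Application: polynomials after a Gaussian perturbation}\label{sec:poly}

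\begin{proof}[Proof of Theorem \ref{thm:poly}]
Testing \eqref{Conc} on a coordinate shows that $\sigma\le\sqrt2L$ and that $X$ has all moments. Let $G'$ be another independent standard Gaussian vector. Conditioning on one component at a time, we see that $Z=(X+\sigma G,\sigma G')$ satisfies \eqref{Conc} in $\R^{2n}$ with constant $3L$.

Let $\tilde f(x,y)=\operatorname{Re}f(x+iy)$. Every polynomial $P$ satisfies $\E P(x+\sigma(G+iG'))=P(x)$. Hence $\E(\tilde f(Z)\mid X)=f(X)$. For the same reason $\E\D^d\tilde f(Z)$ consists of $2^d$ blocks, each equal to $0$ or $\pm\E\D^df(X)$, so that
\[
\|\E\D^d\tilde f(Z)\|_\J\le2^d\|\E\D^df(X)\|_\J .
\]
Now \eqref{main} follows from Jensen's inequality and case (c) of Theorem \ref{thm:main} for $\tilde f(Z)$. Applied to the polynomials $f_d$, it gives \eqref{tail} as before.
\end{proof}

\paragraph{Independent sub-Gaussian coordinates}
Let $X_1,\ldots,X_n$ be independent with $\E e^{X_i^2/L^2}\le2$. Then $\E\exp((X_i-X_i')^2/(2L^2))\le4$ for an independent copy $X_i'$. By \cite[Theorem 2]{CCN}, this condition implies that $X_i+2LG_i$ satisfies \eqref{LS} with $CL$ in place of $L$. The log-Sobolev inequality tensorizes, so Theorem \ref{thm:poly} applies with $\sigma=2L$ and constant $CL$.

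\paragraph{Dependent signs}
Let $X$ take values in $\{-1,1\}^n$. Assume that every exponential tilt of its law has covariance at most $L^2\mathrm{Id}$, that is, $\D^2_y\log\E e^{\langle y,X\rangle}\le L^2\mathrm{Id}$ for all $y$. The density of $X+\sigma G$ is proportional to $e^{-|y|^2/(2\sigma^2)}\E e^{\langle y,X\rangle/\sigma^2}$. For $\sigma^2=2L^2$ the Hessian of its negative logarithm is at least $(2L)^{-2}\mathrm{Id}$; a similar computation appears in \cite{BB}. By the Bakry--\'Emery criterion \cite{BGL}, Theorem \ref{thm:poly} applies with constant $2L$.

\section{Refined estimates under the Poincar\'e inequality}\label{sec:Poin}

In this section we prove Theorem \ref{thm:Poin}. By scaling we may assume that $L=1$. Let $G_1,G_2,\ldots$ be independent standard Gaussian vectors in $\R^n$. For a real $k$-indexed matrix $A$ and $q\ge3$ put
\[
A(G)=\langle A,G_1\otimes\cdots\otimes G_k\rangle,\qquad\|A\|_{(q)}=\|A(G)\|_q .
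\]
Hypercontractivity and Lata{\l}a's theorem \cite[Theorem 1]{La} give, respectively,
\begin{equation}\label{Lat}
\|A\|_\HS\le\|A\|_{(q)}\le q^{k/2}\|A\|_\HS,\qquad\|A\|_{(q)}\le C_k\sum_{\J\in P_k}q^{\#\J/2}\|A\|_\J .
\end{equation}
We follow the iteration of \cite[Proposition 3.2]{AW}, where $q=p$. The next lemma lets us take $q$ much larger than $p$.

\begin{lemma}\label{lem:vecP}
Let $X$ satisfy the first inequality in \eqref{Poin} with $L=1$. Let $B$ be a $\mathcal C^1$ map from $\R^n$ to the $k$-indexed matrices, $k\ge1$, and put $\beta(x)=\big\|\big(\sum_i(\partial_iB(x))(G)^2\big)^{1/2}\big\|_q$. If $\beta(X)\in L^2$, then
\[
\E\|B(X)-\E B(X)\|_{(q)}\le C\sqrt{kq\log q}\,\|\beta(X)\|_2 .
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\phi(A)=\frac12(\delta^q+\|A\|_{(q)}^q)^{2/q}$. This function is convex and of class $\mathcal C^2$, and
\[
\D^2\phi(A)(U,U)\le(q-1)\big(\delta^q+\|A\|_{(q)}^q\big)^{2/q-1}\,\E|A(G)|^{q-2}U(G)^2 .
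\]
By H\"older's inequality, for all $A$ and $x$,
\begin{equation}\label{Hess}
\sum_i\D^2\phi(A)\big(\partial_iB(x),\partial_iB(x)\big)\le q\beta(x)^2 .
\end{equation}

For $t\ge1$ let $\phi_t(A)=\min_y\big(\phi(A-y)+\frac t2\|y\|_\HS^2\big)$. The minimizer $y=y_t(A)$ satisfies $\|y\|_\HS\le\|A\|_\HS$ and $ty=\nabla\phi(A-y)$. So it is a $\mathcal C^1$ function of $(A,t)$, and
\[
\nabla\phi_t=ty_t,\qquad\partial_t\phi_t=\tfrac12\|y_t\|_\HS^2,\qquad\D y_t(A)=(t+H)^{-1}H,
\]
where $H=\D^2\phi(A-y_t(A))$. In particular $t(\D y_t)^2\le H$.

Let $\Phi(t)=\min_{B_0}\E\phi_t(B(X)-B_0)$, the minimum being over constant matrices. It is attained at some $B_t$, because $\phi_t\ge\frac14\|\cdot\|_\HS^2$. By minimality $\E y_t(B(X)-B_t)=0$. We can therefore apply the Poincar\'e inequality to the entries of $y_t(B(x)-B_t)$, and \eqref{Hess} gives
\[
t\,\E\|y_t(B(X)-B_t)\|_\HS^2\le q\,\E\beta(X)^2 .
\]
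The function $\Phi$ is concave, being an infimum of affine functions of $t$. Where it is differentiable,
\[
\Phi'(t)=\tfrac12\E\|y_t(B(X)-B_t)\|_\HS^2\le\frac q{2t}\,\E\beta(X)^2 .
\]
By the Poincar\'e inequality again, $2\Phi(1)\le\delta^2+\E\|B(X)-\E B(X)\|_\HS^2\le\delta^2+\E\beta(X)^2$. On the other hand, \eqref{Lat} shows that $\phi_{q^k}\ge\frac14\|\cdot\|_{(q)}^2$. Hence
\[
\min_{B_0}\E\|B(X)-B_0\|_{(q)}^2\le4\Phi(q^k)\le2\delta^2+2(1+kq\log q)\,\E\beta(X)^2 .
\]
Let $\delta\to0$. Replacing $B_0$ by $\E B(X)$ costs at most a factor $2$ in the norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poin}]
Take $q=r^2/\log r$, so that $q\ge3$ and $q\log q\le2r^2$. Let $B=\D^kf$, $1\le k<D$. Integrating first in $G_{k+1}$ shows that $\sqrt q\,\beta(x)\le C\|\D^{k+1}f(x)\|_{(q)}$. The gradient of $x\mapsto\|B(x)-\E B(X)\|_{(q)}$ is bounded by $\beta(x)$. By the second inequality in \eqref{Poin} and Lemma \ref{lem:vecP},
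\[
\big\|\|B(X)-\E B(X)\|_{(q)}\big\|_p\le\big(C\sqrt{kq\log q}+r\big)\|\beta(X)\|_p\le C\sqrt k\,r\,\|\beta(X)\|_p .
\]
Since $r/\sqrt q=\sqrt{\log r}$, it follows that
\[
\big\|\|\D^kf(X)\|_{(q)}\big\|_p\le\|\E\D^kf(X)\|_{(q)}+C\sqrt{k\log r}\,\big\|\|\D^{k+1}f(X)\|_{(q)}\big\|_p .
\]
Directly from \eqref{Poin} we also have $\|f(X)-\E f(X)\|_p\le C\sqrt{\log r}\,\big\|\|\D f(X)\|_{(q)}\big\|_p$. Iterating,
\[
\|f(X)-\E f(X)\|_p\le C_D\Big(\sum_{d=1}^{D-1}(\log r)^{d/2}\|\E\D^df(X)\|_{(q)}+(\log r)^{D/2}\big\|\|\D^Df(X)\|_{(q)}\big\|_p\Big).
\]
We conclude by \eqref{Lat}, since $(\log r)^{d/2}q^{m/2}=r^m(\log r)^{(d-m)/2}$.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

Fix $\J_0\in P_d$ with block sizes $k_1,\ldots,k_m$. Given polynomials $h_k$ of degree $k$ with $h_k^{(k)}=1$, define on $\R^{mN}$
\[
f(x)=\prod_{i=1}^mF_i(x),\qquad F_i(x)=N^{-1/2}\sum_{l=1}^Nh_{k_i}(x_{il}).
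\]

\begin{lemma}\label{lem:example}
We have $\|\D^df\|_\J\le C_d$ for all $\J$ and $N$. If $\#\J\ge m$, then $\limsup_{N\to\infty}\|\D^df\|_\J\le\sqrt{m!}$, and the limit is zero unless $\J$ has the same block sizes as $\J_0$.
\end{lemma}

\begin{proof}
The matrix $\D^df$ is a sum over the ordered partitions $(S_1,\ldots,S_m)$ of $[d]$ with $\#S_i=k_i$. Each summand is the tensor product of the matrices $N^{-1/2}\sum_l\ee_{il}^{\otimes k_i}$, placed at the positions $S_i$. The summands are orthonormal, which gives the first claim.

If a block $J$ of $\J$ splits some $S_i$, then the $\J$-norm of the summand is at most its $\{J,[d]\setminus J\}$-norm. The latter is the operator norm of a tensor product of operators, and it is at most $N^{-1/2}$. If no $S_i$ is split and $\#\J\ge m$, then $\J=\{S_1,\ldots,S_m\}$. This happens for at most $m!$ summands, whose sum has Hilbert--Schmidt norm at most $\sqrt{m!}$.
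\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let the $X_{il}$ be independent copies of a variable $U$ uniform on $[-1,1]$. Then $X$ is a 1-Lipschitz image of a standard Gaussian vector, so it satisfies \eqref{LS} with $L=1$. Let $h_0=1$, and for $k\ge1$ define $h_k$ by $h_k'=h_{k-1}$ and $\E h_k(U)=0$. Then $\E\D^kf(X)=0$ for $k<d$.

We have $h_1(x)=x$ and $h_k(1)=h_k(-1)$ for $k\ge2$. Integration by parts gives $|\E h_k(U)e^{i\pi U}|=\pi^{-k}$, so $\|h_k(U)\|_2\ge\pi^{-k}$. By the central limit theorem and Fatou's lemma,
\[
\liminf_{N\to\infty}\|f(X)\|_p\ge C^{-d}p^{m/2}.
\]
The assumed inequality and Lemma \ref{lem:example} now give
\[
C^{-d}p^{m/2}\le\max\Big(w_{\J_0}\sqrt{m!}\,p^{m/2},\ C_d\,p^{(m-1)/2}\max_\J w_\J\Big).
\]
Letting $p\to\infty$ we obtain $w_{\J_0}\ge C^{-d}/\sqrt{m!}\ge C^{-d}m^{-m/2}$.
\end{proof}

\paragraph{The exponents under the Poincar\'e inequality}
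Let $Y_1,\ldots,Y_m$ be symmetric exponential variables and $g_{il}$ standard Gaussian variables, all independent. Put
\[
X_{il}=g_{il}+\sin(Y_i/\sqrt N)\,\psi(g_{il}),\qquad\psi=\cos+\sin .
\]
Then $X$ is a 4-Lipschitz image of $(Y,g)$, so it satisfies the Poincar\'e inequality with an absolute constant. Let $k!\,h_k$ be the monic Hermite polynomial of degree $k$. By Taylor's formula and the law of large numbers,
\[
F_i(X)=N^{-1/2}\sum_lh_{k_i}(g_{il})+\alpha_iY_i+o(1)\quad\text{in }L^2,
\]
where $\alpha_i=\E h_{k_i-1}(g_{11})\psi(g_{11})=\pm e^{-1/2}/(k_i-1)!$ is nonzero. Thus $\E F_i(X)\to0$. Also $\|\E\D^jF_i(X)\|_\HS=|\E h_{k_i-j}(X_{i1})|\to0$ for $1\le j<k_i$. By independence, $\|\E\D^kf(X)\|_\HS\to0$ for all $k<d$. Fatou's lemma and Jensen's inequality give
\[
\liminf_{N\to\infty}\|f(X)-\E f(X)\|_p\ge\prod_{i=1}^m\|\alpha_iY_i\|_p\ge C_d^{-1}p^m .
\]
By Lemma \ref{lem:example}, as $N\to\infty$ the only terms that survive in Theorem \ref{thm:Poin} come from partitions of $[d]$ with the block sizes of $\J_0$ or with fewer than $m$ blocks. For $r=Cp$ the latter contribute $o(p^m)$. Hence the coefficient of the former cannot be replaced by one of order $o(p^m)$.

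\section{Appendix}

\subsection{Proof of Lemma \ref{lem:mult}}
Write $\bar k=\max(k,1)$, and decompose $w\in\A\otimes\A$ into its orthogonal components $w_{jl}$ of bidegree $(j,l)$. Symmetrization does not increase the Hilbert--Schmidt norm. So the component of degree $k$ of the image of $w$ has norm at most $\sum_{j+l=k}\bar k(\bar j\,\bar l)^{-1}|w_{jl}|$. The lemma follows from the Cauchy--Schwarz inequality, because
\[
\sum_{j+l=k}\Big(\frac{\bar k}{\bar j\,\bar l}\Big)^2\le2+\sum_{j=1}^{k-1}\Big(\frac1j+\frac1{k-j}\Big)^2\le2+\frac{2\pi^2}3<9 .
\]

\subsection{Proof of Lemma \ref{lem:growth}}
Write $|v|^2=\lambda^2bD$. If $\lambda\le1$, the claim follows from $e^{\lambda^2/2}\le1+\lambda^2$. If $\lambda>1$, apply the maximum principle on $\{|z|\ge1\}$ to the bounded holomorphic map $z\mapsto z^{-D}F(zv/\lambda)$. At $z=\lambda$ it gives $|F(v)|\le\lambda^De^{D/2}\le(2\lambda)^D\le(1+\lambda^2)^D$.

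\end{document}
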